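# Free Field Representation of the Level-$k$ Yangian Double over the Integers and Modular Wakimoto Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra $\mathfrak g$ we give a closed formula for the Drinfeld currents of the Yangian double $\mathcal DY(\mathfrak g)_k$ in terms of $\dim\mathfrak g$ free bosons, and prove that it is defined over $\mathbb Z[k]$. It thus gives a representation over every commutative ring, at every level. We deduce flat deformations of the Wakimoto and vacuum modules in characteristic $p$, and construct restricted quotients of the former. In these applications $p$ is arbitrary in types $ADE$, $p>2$ in types $BCF$, and $p>3$ in type $G_2$.

## 1 Introduction

The Wakimoto construction [1, 2] expresses the currents of an affine Lie algebra through free fields. It survives reduction modulo a prime, and Arakawa and Wang [3] used this to construct baby Wakimoto modules. The centrally extended Yangian double [4, 5] is a deformation of the affine algebra. Konno [6, Theorem 3.1] deformed the Wakimoto construction accordingly. He represented $\mathcal DY(\mathfrak{sl}_2)_k$ by three bosons for complex $k\ne0,-2$, the relations being understood by analytic continuation.

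This was extended to $\mathfrak{sl}_N$ and $\mathfrak{gl}_N$ in [7, 8], on the model of the $q$-deformed formulas of [9]. At level one, vertex representations are known in all simply laced types [10, 11]. All these constructions are over $\mathbb C$. Integral forms of the Yangian itself have been studied (see [12]), but we know of no free field representation of the double in positive characteristic.

In this letter we remove the restriction on the ground ring, together with those on the Lie algebra and the level (Theorem 3.1). The relations hold as identities between operators. Our formula is built from exponentials acting on complex representations of the Yangian, and the main point is that it nevertheless has no denominators at any prime.

Several ideas are borrowed. The currents $e_i$ are a loop version of Feigin's homomorphism, taken for a doubled reduced word as in Ip's realization of $U_q(\mathfrak g)$ [13]. The element $G$ of section 3 is modelled on Berenstein's group-like elements [14], and the ratios $w_i$ deform the summands of the Berenstein–Kazhdan potential [15]. Replacing quantum torus generators by vertex operators is also the principle behind chiral cluster seeds; see [16]. Our treatment of bosons is a case of Borcherds' bicharacter construction [17], and Lemma 4.3 adapts Goddard's uniqueness argument [18].

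Section 2 recalls the algebra, and section 3 gives the representation. The relations are verified in section 4 and integrality is proved in section 5. Section 6 treats the deformed Wakimoto modules. We close with a discussion.

## 2 The Yangian double and its integral form

Let $\mathfrak g$ have Cartan matrix $(C_{ij})_{i,j\in I}$, with $(\alpha_i,\alpha_j)=d_iC_{ij}$ and $\min d_i=1$. Put $d=\max d_i$ and $\hbar_i=d_i\hbar$. Choose integers $m_{ij}$ with $m_{ij}+m_{ji}=(\alpha_i,\alpha_j)$, and $m_{ij}=0$ if $C_{ij}=0$. Set
$$g_{ij}(x)=\frac{x+m_{ij}\hbar}{x-m_{ji}\hbar}=1+\frac{C_{ji}\hbar_j}{x-m_{ji}\hbar}=g_{ji}(-x)^{-1}.\tag{2.1}$$
Rational functions are always expanded in powers of $\hbar$ first. For a current $X$ we write $X[\psi]=\operatorname{Res}_z\psi(z)X(z)$.

**Definition 2.1** Consider the currents
$$e_i(u)=\sum_{n\in\mathbb Z}e_{i,n}u^{-n-1},\qquad f_i(u)=\sum_{n\in\mathbb Z}f_{i,n}u^{-n-1},$$
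$$h_i^+(u)=1+\hbar\sum_{n\ge0}h_{i,n}u^{-n-1},\qquad h_i^-(u)=1-\hbar\sum_{n<0}h_{i,n}u^{-n-1}.$$
With $x=u-v$ and $\kappa=k\hbar$, the relations of the level-$k$ Yangian double are
$$[h_i^\pm(u),h_j^\pm(v)]=0,\qquad h_i^+(u)h_j^-(v)=\frac{g_{ij}(x)}{g_{ij}(x-\kappa)}h_j^-(v)h_i^+(u),\tag{2.2}$$
$$\begin{aligned}h_i^\pm(u)e_j(v)&=g_{ij}(x)\,e_j(v)h_i^\pm(u),\\ h_i^+(u)f_j(v)&=g_{ij}(x-\kappa)^{-1}f_j(v)h_i^+(u),\\ h_i^-(u)f_j(v)&=g_{ij}(x)^{-1}f_j(v)h_i^-(u),\end{aligned}\tag{2.3}$$
$$[e_i(u),f_j(v)]=\frac{\delta_{ij}}\hbar\bigl(\delta(x-\kappa)h_i^+(u)-\delta(x)h_i^-(v)\bigr),\tag{2.4}$$
$$\begin{aligned}(x-m_{ji}\hbar)e_i(u)e_j(v)&=(x+m_{ij}\hbar)e_j(v)e_i(u),\\ (x+m_{ij}\hbar)f_i(u)f_j(v)&=(x-m_{ji}\hbar)f_j(v)f_i(u),\end{aligned}\tag{2.5}$$
$$(\operatorname{ad}X_i[\psi])^{1-C_{ij}}X_j(v)=0\qquad(X=e,f;\ i\ne j;\ \psi\in\mathbb Z[z^{\pm1}]).\tag{2.6}$$
In (2.2) and (2.3) we expand in $v/u$ when $h^+(u)$ occurs, and in $u/v$ when $h^-(u)$ occurs.

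With denominators cleared, these relations define an algebra over $\mathbb Q[k,\hbar^{\pm1}]$. The *integral form* is its $\mathbb Z[k,\hbar]$-subalgebra generated by the modes. For a commutative ring $R$ and $k\in R$, we denote its base change by $\mathcal DY_R(\mathfrak g)_k$.

*Remark.* For $\mathfrak{sl}_2$ these are the relations of [6]. In general, polarizing (2.6) and shifting the arguments of the currents gives [11, Definition 3.1]; suitable shifts exist because the Dynkin diagram is a tree. In characteristic zero the classical limit of these relations presents the affine Lie algebra $\hat{\mathfrak g}$ [11, §3].

One computation will be used repeatedly. Suppose that
$$(z-z'-\varepsilon)X(z)X(z')=(z-z'+\varepsilon)X(z')X(z),$$
as holds for $e_i$ with $\varepsilon=\hbar_i$ and for $f_i$ with $\varepsilon=-\hbar_i$. Put $\phi(z)=\varepsilon/(c-z)$, $P=X[\psi]$ and $Q=X[\phi\psi]$. Pair the relation with $(\phi\psi)(z)\,(\phi\psi)(z')$ and use $(z-z')\phi(z)\phi(z')=\varepsilon(\phi(z)-\phi(z'))$. This gives
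$$[P,Q]=-Q^2.\tag{2.7}$$

**Lemma 2.1** *Assume (2.7) in a $\mathbb Q$-algebra, and let $\tau$ be a formal variable.*

(i) $e^{\tau P}Qe^{-\tau P}=Q/(1+\tau Q)$ *and* $e^{\tau(P+nQ)}=(1+\tau Q)^ne^{\tau P}$.

(ii) *If $ZP=(P+nQ)Z$, then* $e^{\tau P}Ze^{-\tau P}=(1+\tau Q)^{-n}Z$.

(iii) *If $HP=(P+2Q)H$, then* $\int_0^\tau e^{\sigma P}He^{(\tau-\sigma)P}d\sigma=\tau e^{\tau(P+Q)}H$.

*Proof.* The identities $[P,Q^l]=-lQ^{l+1}$ and $[P,Q^lZ]=-(l+n)Q^{l+1}Z$ give the first formula and (ii). Both sides of the second formula solve $\partial_\tau y=y\,(P+nQ)$ with $y(0)=1$. The integral in (iii) equals $\int_0^\tau(1+\sigma Q)^{-2}d\sigma\cdot(1+\tau Q)^2e^{\tau P}H$. ∎

## 3 Free bosons

Fix a reduced word $(i_1,\dots,i_L)$ for the longest element of the Weyl group. Extend it to length $2L$ by $i_{a^*}=i_a$, where $a^*=2L+1-a$. For $1\le a,b\le2L$ put
$$\zeta_{ab}(x)=\begin{cases}g_{i_ai_b}(x)&a<b,\\ x/(x-\hbar_{i_a})&a=b,\\ 1&a>b,\end{cases}\qquad c_{ab}=\begin{cases}C_{i_ai_b}&a<b,\\1&a=b,\\0&a>b.\end{cases}$$
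Then $\zeta_{ab}(x)=1+c_{ab}\hbar_{i_a}/x+O(\hbar^2)$ and
$$\zeta_{ab}(x)=g_{i_ai_b}(x)\,\zeta_{ba}(-x).\tag{3.1}$$

We use $2L+|I|=\dim\mathfrak g$ bosons and take the exponentials of their creation parts as coordinates. Thus let
$$t_a(z)=\sum_{n\ge0}t_{a,n}z^n,\qquad s_i(z)=\sum_{n\ge0}s_{i,n}z^n,\qquad\mathcal A=\mathbb C[k,\lambda][t_{a,n},t_{a,0}^{-1},s_{i,n}][[\hbar]],$$
where $\lambda=(\lambda_i)_{i\in I}$ are parameters. We give $t_{a,n}$ weight $\alpha_{i_a}$ and $s_{i,n}$ weight zero.

The exponentials of the annihilation parts are the following commuting ring homomorphisms, expanded in powers of $z$:
$$\begin{aligned}\rho_a(u):&\quad t_b(z)\mapsto\zeta_{ab}(u-z)t_b(z),&&s_j(z)\mapsto g_{i_aj}(u-z)s_j(z),\\ \eta_i(u):&\quad t_b(z)\mapsto g_{ii_b}(u-z)t_b(z),&&s_j(z)\mapsto\frac{g_{ij}(u-z)}{g_{ij}(u-z-\kappa)}s_j(z).\end{aligned}\tag{3.2}$$
The vertex operators $T_a(u)=t_a(u)\rho_a(u)$ satisfy $T_a(u)T_b(v)=\zeta_{ab}(u-v):\!T_a(u)T_b(v)\!:$. To an element $w$ involving only the $t$'s we attach a field $Y(w,v)$, linear and continuous in $w$, by
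$$Y\Bigl(\prod_lt_{a_l}(z_l)^{\pm1},v\Bigr)=\prod_lt_{a_l}(v+z_l)^{\pm1}\prod_l\rho_{a_l}(v+z_l)^{\pm1}.$$

Next let $V_i$ be the $i$-th fundamental module of the Yangian [19], in the conventions of section 2. We regard it as a module on $V_i[[\hbar]]$, where the modes $\mathsf e_{j,n},\mathsf f_{j,n},\mathsf h_{j,n}$ ($n\ge0$) are $\hbar^n$ times constant matrices. We use the following standard facts (see [20, §§2–3]).

- $V_i$ is finite dimensional, and its currents are rational in $u$.
- The highest vector satisfies $\mathsf h_j(u)v_+=(1+\hbar_i/u)^{\delta_{ij}}v_+$.
- The lowest vector satisfies $\mathsf h_j(u)v_-=\mu_j(u)v_-$, where $\mu_j$ is a product of factors $(u-c\hbar-\hbar_j)/(u-c\hbar)$ with $c\in\mathbb C$.

Define
$$G=e^{\mathsf e_{i_1}[t_1]}\cdots e^{\mathsf e_{i_L}[t_L]},\qquad w_i=\frac{\langle v_+|\mathsf e_{i,0}\,G|v_-\rangle}{\langle v_+|G|v_-\rangle}.\tag{3.3}$$
The denominator is invertible by Proposition 4.1. Put $w_i^+=w_i$. Let $w_i^-$ be given by the same construction with $(m_{ij},\hbar,t_a)$ replaced by $(m_{ji},-\hbar,t_{a^*})$.

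**Definition 3.1** Let $\Sigma_i^+(u)$ and $\Sigma_i^-(u)$ be the sums of the $T_a(u)$ with $i_a=i$, over $a\le L$ and over $a>L$ respectively. Set
$$h_i^+(u)=(1+\hbar\lambda_i/u)\,\eta_i(u),\qquad h_i^-(u)=s_i(u),$$
$$\Gamma_i^+(u)=Y(w_i^+,u)h_i^+(u),\qquad\Gamma_i^-(u)=h_i^-(u)Y(w_i^-,u),$$
$$e_i(u)=\frac{\Sigma_i^+(u)-\Sigma_i^-(u)}{\hbar_i},\qquad f_i(u)=\frac{\Gamma_i^-(u)-\Gamma_i^+(u+\kappa)}\hbar.$$

Finally introduce series $\pi_a(z)=\sum_{n\ge0}\pi_{a,n}z^n$ and $\chi_i(z)=\sum_{n\ge0}\chi_{i,n}z^n$ by
$$t_{a^*}(z)=t_a(z)\bigl(1+\hbar_{i_a}\pi_a(z)\bigr)\quad(a\le L),\qquad s_i(z)=1+\hbar\chi_i(z).\tag{3.4}$$
The Fock space over a ring $R$ is
$$\mathcal F_R=R[t_{a,n},\,t_{a,0}^{-1},\,\pi_{a,n},\,\chi_{i,n}\;:\;a\le L,\ i\in I,\ n\ge0][[\hbar]].$$

**Theorem 3.1** *Let $\mathfrak g$ be any simple Lie algebra. The modes of the currents of Definition 3.1 act on $\mathcal F_{\mathbb Z[k,\lambda]}$ and satisfy (2.2)–(2.6). Consequently $\mathcal F_R$ is a $\mathcal DY_R(\mathfrak g)_k$-module for every commutative ring $R$ and all $k,\lambda_i\in R$.*

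*Remark.* For $\mathfrak{sl}_2$ we have $w=1/t_1(0)$, so $e$ and $f$ are two-term expressions in three bosons, as in [6]. For $\mathfrak{sl}_3$ and the word $(1,2,1)$,
$$w_1=\frac1{t_1(0)},\qquad w_2=\frac1{t_2(0)}\Bigl(1+\frac{t_1(-m_{12}\hbar)}{t_3(-m_{12}\hbar)}\Bigr).$$
In general, rationality of the currents on $V_i$ makes $Y(w_i,u)$ a finite sum of normally ordered products of shifted fields $T_a^{\pm1}$ and their derivatives. For $\lambda=0$, the derivation operator of [6] is represented by the derivation acting as $\partial_z$ on each generating series.

## 4 Verification of the relations

In this section we work on $\mathcal A[\hbar^{-1}]$. Relation (2.2) and the first line of (2.3) are immediate from (3.2). The next lemma gives (2.5) and (2.6) for the $e_i$. It holds for any word and any symmetrizable Cartan matrix.

**Lemma 4.1** *Let $X_i=\hbar_i^{-1}\sum_{i_a=i}n_aT_a$ with $n_a\in\mathbb Z$. These currents satisfy the first relation of (2.5). If $P=X_i[\psi]$ with $\psi\in\mathbb Z[z^{\pm1}]$, and $i_b=j\ne i$, then $(\operatorname{ad}P)^lT_b(v)/l!$ has integral matrix elements and vanishes for $l>-C_{ij}$.*

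*Proof.* For any $a,b$, with $i_a=i$ and $i_b=j$, the function $(x-m_{ji}\hbar)\zeta_{ab}(x)=(x+m_{ij}\hbar)\zeta_{ba}(-x)$ is a polynomial. Hence each pair $T_a,T_b$ satisfies the quadratic relation.

Now fix $b$ with $j\ne i$. Let $\phi_a(z)$ be $\hbar_i/(v-m_{ij}\hbar-z)$, expanded in $v/z$ if $a<b$ and in $z/v$ if $a>b$. For $i_a=i$,
$$T_b(v)T_a(z)=(1+C_{ij}\phi_a(z))\,T_a(z)T_b(v).$$
Put $Q=\hbar_i^{-1}\sum_{i_a=i}n_aT_a[\phi_a\psi]$.

Every word in $P$, $Q$ and one factor $T_b(v)$ is well defined. Indeed, $\zeta_{aa'}=1$ for $a>a'$. So a product of $T$'s applied to a vector is, modulo each power of $\hbar$, an iterated Laurent series in a region where the argument of $T_a$ dominates that of $T_{a'}$ whenever $a<a'$. The $\phi_a$ are expanded in the same region, so we may multiply by them and take residues.

The derivation of (2.7) is valid inside such words, since $(z-z')\phi_a(z)\phi_{a'}(z')=\hbar_i(\phi_a(z)-\phi_{a'}(z'))$ for all $a,a'$. The proof of Lemma 2.1(ii) then gives
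$$\frac{(\operatorname{ad}P)^l}{l!}T_b(v)=\binom{-C_{ij}}lQ^lT_b(v).$$
The series $\hbar_i^{-1}\phi_a$ have integer coefficients. ∎

Let $\mathbb T$ be the torus over $\mathbb Z$ with coordinates $t_1,\dots,t_L$. The ring $\mathcal O=\mathbb Z[t_{a,n},t_{a,0}^{-1}:a\le L]$ is the ring of functions on its arc space $J\mathbb T$. A vector field $\xi$ on $\mathbb T$ gives derivations $\xi_n$ ($n\ge0$) of $\mathcal O$, by $\xi_nt_a(z)=z^n(\xi t_a)(t(z))$. They satisfy $[\xi_n,\xi'_m]=[\xi,\xi']_{n+m}$.

Since $\rho_a\equiv1$ modulo $\hbar_{i_a}$, the operators
$$\epsilon_{j,n}=\hbar_j^{-1}\operatorname{Res}_uu^n\Sigma_j^+(u)\qquad(n\ge0)$$
preserve $\mathcal O[[\hbar]]$. Modulo $\hbar$ they equal $\xi_{j,n}$, where
$$\xi_j=\sum_{a\le L,\ i_a=j}t_a\sum_{b\le L}c_{ab}\,t_b\frac\partial{\partial t_b}.$$

Let $E_\alpha,H_i$ be a Chevalley basis of $\mathfrak g$, with $E_i=E_{\alpha_i}$ and $F_i=E_{-\alpha_i}$. Let $B\supset N$ be the upper Borel and unipotent subgroups of the simply connected Chevalley group, with Lie algebras $\mathfrak b\supset\mathfrak n$. Let $\Omega\cong N$ be the open $N$-orbit in the flag scheme.

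**Lemma 4.2** (i) *The map $t\mapsto e^{t_1F_{i_1}}\cdots e^{t_LF_{i_L}}B$ is an open immersion $\mathbb T\subset\Omega$ over $\mathbb Z$, under which $E_j$ acts on functions as $\xi_j$. Write $\xi_\alpha$ for the action of $E_\alpha$, $\alpha>0$.*

(ii) *Let $K$ be an abelian group. An element of $\mathcal O\otimes K$ killed by all $\xi_{\alpha,n}$ is killed by all $\partial/\partial t_{a,n}$. If $K$ is a $\mathbb Q$-vector space, an element killed by all $\xi_{j,n}$ is constant.*

*Proof.* The $t_a$ are coordinates on an open chart of the Bott–Samelson scheme. For invertible $t$ we have $e^{tF_i}\in Bs_iB$, where $s_i$ here is the simple reflection. So $\mathbb T$ lies in the open part that maps isomorphically onto $\Omega$ [21, II.13].

To compute the action, move $E_j$ to the right using
$$E_je^{tF_j}=e^{tF_j}(E_j+tH_j-t^2F_j),\qquad[H_j,e^{tF_l}]=-C_{jl}\,t\partial_te^{tF_l}.$$
This proves (i).

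It follows that the $\xi_\alpha$ form a basis of the vector fields on $\mathbb T$ over $\mathbb Z$. Hence each $\partial/\partial t_{a,n}$ is a locally finite $\mathcal O$-linear combination of the $\xi_{\alpha,m}$. Over $\mathbb Q$ the $E_j$ generate $\mathfrak n$. This proves (ii). ∎

**Proposition 4.1** *The denominator in (3.3) is a nonzero multiple of a Laurent monomial in finitely many $t_a(c\hbar)$. The element $w_i$ has weight $-\alpha_i$, and*
$$\epsilon_{j,n}w_i=-\delta_{ij}\delta_{n,0},\qquad\eta_j(u)w_i=g_{ji}(u)^{-1}w_i.\tag{4.1}$$

*Proof.* Let $P=\mathsf e_j[t_a]$ and $Q=\mathsf e_j[\phi t_a]$, where $\phi(z)=\hbar_j/(u-\hbar_j-z)$ and $i_a=j$. Then
$$[P,\mathsf f_{j,n}]=\hbar^{-1}\operatorname{Res}_uu^nt_a(u)\mathsf h_j(u),\qquad\mathsf h_j(u)P=(P+2Q)\mathsf h_j(u),$$
and $P+Q=\rho_a(u)P$. Compute $[e^P,\mathsf f_{j,n}]$ by Lemma 2.1(iii), and move $\mathsf h_j(u)$ through the later factors of $G$. We obtain
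$$[G,\mathsf f_{j,n}]=\hbar^{-1}\operatorname{Res}_uu^n\bigl(\Sigma_j^+(u)G\bigr)\mathsf h_j(u).\tag{4.2}$$

There is a Laurent monomial $M$ in the $t_a(c\hbar)$ with $\rho_a(u)M=\mu_{i_a}(u)^{-1}M$ for all $a\le L$. To find it, choose its factors in the order $a=L,\dots,1$. This is possible because $\zeta_{ab}=1$ for $a>b$, while $\mu_{i_a}(u)$ and all $\zeta_{ab}(u-c\hbar)$ lie in the multiplicative group generated by the $\zeta_{aa}(u-c'\hbar)$.

For a covector $\ell$ put $\Delta_\ell=M^{-1}\langle\ell|G|v_-\rangle$. Applying (4.2) to $v_-$ gives
$$d_j\,\epsilon_{j,n}\Delta_\ell=-\Delta_{\ell\,\mathsf f_{j,n}}.$$
For $\ell=\langle v_+|$ the right side vanishes. By Lemma 4.2, applied order by order in $\hbar$, $\Delta_\ell$ is then constant. Setting all $t_a(z)=1$ shows that it equals $\langle v_+|e^{E_{i_1}}\cdots e^{E_{i_L}}|v_-\rangle$. This is nonzero, because the product lies in the open double coset of the lower Borel subgroup.

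For $\ell=\langle v_+|\mathsf e_{i,0}$ we have $\ell\,\mathsf f_{j,n}=d_i\delta_{ij}\delta_{n,0}\langle v_+|$. This gives the first formula of (4.1).

The weight space of $\mathsf f_{i,0}v_+$ is one dimensional, and $\mathsf h_{i,n}v_+=0$ for $n>0$. So $\langle v_+|\mathsf e_{i,n}=0$ for $n>0$. The second formula now follows from $\eta_j(u)G=\mathsf h_j(u)G\mathsf h_j(u)^{-1}$. The weight is read off from (3.3). ∎

Modulo $\hbar$, only the zero modes contribute to (3.3). Thus $w_i^+$ and $w_i^-$ reduce to the same Laurent polynomial $w_i^0$, in the variables $t_{a,0}$ and $t_{a^*,0}$ respectively.

**Proposition 4.2** *Relations (2.3) and (2.4) hold. More precisely,*
$$[\Sigma_j^\pm(u),\Gamma_i^\pm(v)]=\mp\delta_{ij}\hbar_i\,\delta(u-v)h_i^\pm(v),\qquad[\Sigma_j^\mp(u),\Gamma_i^\pm(v)]=0.\tag{4.3}$$

*Proof.* The replacement $(m_{ij},\hbar)\to(m_{ji},-\hbar)$ inverts $g_{ij}$. So the second formula of (4.1) holds for both $w=w_i^+$ and $w=w_i^-$. Hence, for either sign,
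$$h_j^\pm(u)Y(w,v)=g_{ji}(u-v)^{-1}Y(w,v)h_j^\pm(u).$$
With (2.2) this gives the rest of (2.3).

Let $\rho'_a(x)$ be the substitution $t_b(z)\mapsto\zeta_{ba}(z-x)t_b(z)$. With $x=u-v$, Wick's theorem reads
$$T_a(u)Y(w,v)=\;:\!T_a(u)Y(\rho_a(x)w,v)\!:,\qquad Y(w,v)T_a(u)=\;:\!T_a(u)Y(\rho'_a(x)w,v)\!:.$$
By (3.1) and (4.1), $\rho'_a(x)w=g_{ji}(x)\rho_a(x)w$ when $i_a=j$. Therefore the two products of $T_a(u)$ with $\Gamma_i^+(v)$, and the two products with $\Gamma_i^-(v)$, are the two expansions of
$$:\!T_a(u)Y(\rho_a(x)w_i^+,v)\!:h_i^+(v)\qquad\text{and}\qquad h_i^-(v):\!T_a(u)Y(\rho'_a(x)w_i^-,v)\!:$$
respectively. The commutators are thus determined by the singular parts in $x$ of $\sum_at_a(x)\rho_a(x)w_i^+$ and $\sum_at_a(x)\rho'_a(x)w_i^-$.

In the first sum the terms with $a>L$ are regular, and those with $a\le L$ contribute $-\delta_{ij}\hbar_i/x$ by (4.1). In the second sum the terms with $a\le L$ are regular. The replacement above turns $\zeta_{ab}(x)$ into $\zeta_{b^*a^*}(-x)$, so the remaining terms contribute $\delta_{ij}\hbar_i/x$. This proves (4.3), and (2.4) follows. ∎

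**Lemma 4.3** *Let $Z=\sum_{\sigma\in S_n}c_\sigma(v)f_{j_{\sigma(1)}}(v_{\sigma(1)})\cdots f_{j_{\sigma(n)}}(v_{\sigma(n)})$, where $n\ge1$ and the $c_\sigma$ are polynomials. If $Z$ commutes with all $\Sigma_j^\pm(u)$, then $Z=0$.*

*Proof.* We first show $Z\cdot1=0$. Its coefficients are killed by the non-negative modes of all $\Sigma_j^\pm$. So the lowest term $y$ in $\hbar$ of such a coefficient is killed by the derivations attached to the vector fields
$$\sum_{i_a=j}t_aD_a,\qquad D_a=\sum_{b\le2L}c_{ab}t_b\frac\partial{\partial t_b}+\sum_lC_{i_al}s_l\frac\partial{\partial s_l},$$
where $a$ runs over either half of the word.

Replace $s_l$ by $\tilde s_l=s_l\prod_{b\le L}(t_b/t_{b^*})^{n_b}$, where $n_a+\sum_{b<a}C_{i_ai_b}n_b=C_{i_al}$ for $a\le L$. Then $D_a\tilde s_l=D_{a^*}\tilde s_l=0$. In these coordinates, Lemma 4.2 for the reversed word shows that $y$ does not involve the $t_a$ with $a>L$. Applied to the original word, it then shows that $y$ involves only the $\tilde s_l$. These have weight zero and $Z$ has nonzero weight, so $y=0$.

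Now let $\Theta$ be a product of series $t_b(z_l)^{\pm1}$ and $s_j(z_l)$ in distinct variables. The coefficients of such products span $\mathcal A$ topologically. We have $Z\Theta=\Theta Z'$, where $Z'$ arises by multiplying each $T_a(v)$ and $h_i^+(v)$ by scalar functions $\phi_a(v)$ and $\theta_i(v)$. Modulo each power of $\hbar$, these functions and their inverses are polynomials in the $(v-z_l)^{-1}$. They are expanded in $z_l/v$.

Expand them in $v/z_l$ instead. Then $Z'$ becomes a scalar multiple of the conjugate of $Z$ by the substitution
$$t_a(v)\mapsto\phi_a(v)t_a(v),\qquad s_i(v)\mapsto\theta_i(v+\kappa)^{-1}s_i(v).$$
This substitution fixes $1$, so $Z'\cdot1=0$ in the second expansion. Modulo each power of $\hbar$, the two expansions agree after multiplication by a power of $\prod(v_m-z_l)$. That polynomial is invertible in $\mathbb Z[v^{\pm1}][[z]]$. Hence $Z'\cdot1=0$ in the first expansion too, and $Z$ kills $\Theta$. ∎

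**Proposition 4.3** *The $f_i$ satisfy (2.5) and (2.6).*

*Proof.* By (4.3),
$$[\Sigma_l^\pm(u),f_i(v)]=d_i\delta_{il}\,\delta(u'-v)h_i^\pm(u),$$
where $u'=u-\kappa$ for the upper sign and $u'=u$ for the lower. By (2.3), the second relation of (2.5) holds when either factor $f_i(u)$ or $f_j(v)$ is replaced by the corresponding $h^+(\cdot+\kappa)$ or $h^-(\cdot)$. So the difference of its two sides commutes with all $\Sigma_l^\pm$, and it vanishes by Lemma 4.3.

For (2.6), put $P=f_i[\psi]$ and $Z=f_j(v)$. By Lemma 4.3 and polarization, it suffices to show that $(\operatorname{ad}P)^{1-C_{ij}}Z$ commutes with $\Sigma_l^\pm(u)$. This is clear for $l\ne i,j$. For $l=j$ we need $(\operatorname{ad}P)^{1-C_{ij}}h_j^\pm(u)=0$, which is Lemma 2.1(ii) with $n=C_{ij}$.

For $l=i$, put
$$\varepsilon=-\hbar_i,\quad H=h_i^\pm(u),\quad\phi(z)=\frac\varepsilon{u'-\varepsilon-z},\quad Q=f_i[\phi\psi],$$
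$$\alpha=u'-v+m_{ij}\hbar,\qquad\beta=u'-v-m_{ji}\hbar.$$
Then $HP=(P+2Q)H$, $\alpha HZ=\beta ZH$ and $\beta-\alpha=C_{ij}\varepsilon$. Pairing (2.5) with $\phi\psi$ gives
$$\alpha QZ-\beta ZQ=\varepsilon[P+Q,Z].$$

Let $U=e^{\tau(P+Q)}$. Lemma 2.1(i) gives $e^{\tau P}=U(1-\tau Q)$ and $He^{-\tau P}=(1-\tau Q)U^{-1}H$. By Lemma 2.1(iii), the commutator $[\Sigma_i^\pm(u),e^{\tau P}Ze^{-\tau P}]$ is $d_i\psi(u')$ times
$$\begin{aligned}\tau UHZe^{-\tau P}-\tau e^{\tau P}ZU^{-1}H&=\frac\tau\alpha\,U\bigl(\beta Z(1-\tau Q)-\alpha(1-\tau Q)Z\bigr)U^{-1}H\\&=\frac{\varepsilon\tau}\alpha\,(C_{ij}+\tau\partial_\tau)(UZU^{-1})\,H.\end{aligned}$$
The coefficient of $\tau^{1-C_{ij}}$ vanishes, as required. ∎

## 5 Integrality

To reach all primes we need divided powers.

**Lemma 5.1** *The operators $\epsilon_{i,0}^l/l!$ preserve $\mathcal O[[\hbar]]$.*

*Proof.* Add a node $\bullet$ to the Dynkin diagram, joined only to $i$, with $d_\bullet=d_i$ and $C_{i\bullet}=C_{\bullet i}=-1$. After each position $a\le L$ with $i_a=i$, insert a position $a'$ labelled $\bullet$. This enlarges $\mathcal O$ to a ring $\mathcal O'$, and $P=\epsilon_{i,0}$ extends to $\mathcal O'[[\hbar]]$. It suffices to prove the lemma there.

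Let $\mathcal B$ be the set of operators $X$ for which all $(\operatorname{ad}P)^lX/l!$ preserve $\mathcal O'[[\hbar]]$. It is an $\hbar$-adically closed ring, stable under $\operatorname{ad}P$. If $X\in\mathcal B$ is invertible on $\mathcal O'[[\hbar]]$, then $X^{-1}\in\mathcal B$, as one sees by inverting the series $e^{\tau P}Xe^{-\tau P}$.

By Lemma 4.1, $\mathcal B$ contains the coefficients of $T_b(v)$ for $i_b\ne i$, and hence those of $[P,T_{a'}(v)]$. Modulo $\hbar$ these fields are multiplication by
$$t_b(v)\qquad\text{and}\qquad-t_{a'}(v)\sum_{b\le a,\ i_b=i}t_b(v).$$
An operator congruent to multiplication by a unit is invertible. It follows that multiplication by any element of $\mathcal O'$ lifts to $\mathcal B$. Therefore every vector has the form $X\cdot1$ with $X\in\mathcal B$. Since $P\cdot1=0$, we have $P^lX\cdot1=((\operatorname{ad}P)^lX)\cdot1$, which is divisible by $l!$. ∎

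**Proposition 5.1** *The elements $w_i^\pm$ have integer coefficients.*

*Proof.* It suffices to treat $w_i$, since the choice of $(m_{ij})$ was arbitrary. Let $\alpha$ be a non-simple positive root. Choose $j$ with $(\alpha,\alpha_j)>0$, and let $\beta=\alpha-l\alpha_j$ be the bottom of its $\alpha_j$-string. Then $l\ge1$, $\beta>0$ and $E_\alpha=\pm(\operatorname{ad}E_j)^lE_\beta/l!$. Define inductively, with the same sign,
$$\epsilon_{\alpha,n}=\pm(\operatorname{ad}\epsilon_{j,0})^l\epsilon_{\beta,n}/l!.$$
By Lemma 5.1 these operators preserve $\mathcal O[[\hbar]]$, and they reduce to $\xi_{\alpha,n}$. By (4.1), any product of two $\epsilon_{j,n}$ kills $w_i$. Thus $\epsilon_{\alpha,n}w_i\in\{0,-1\}$ for all $\alpha>0$.

The image of $w_i$ in $(\mathcal O\otimes\mathbb C/\mathbb Z)[[\hbar]]$ is therefore killed by all $\epsilon_{\alpha,n}$. Suppose it is nonzero. By Lemma 4.2, its lowest coefficient is killed by all $\partial/\partial t_{a,n}$, and so by the Euler operator $\sum_{i_a=i}\sum_nt_{a,n}\,\partial/\partial t_{a,n}$. In weight $-\alpha_i$ this operator acts as $-1$, a contradiction. ∎

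*Proof of Theorem 3.1.* We have $\zeta_{ab}\equiv1$ modulo $\hbar_{i_a}$, and also modulo $\hbar_{i_b}$. So $\rho_a^{\pm1}$ and $\eta_i$ act on $\mathcal F_{\mathbb Z[k,\lambda]}$ through (3.4). By Proposition 5.1, so do the fields $Y(w_i^\pm,u)$. It remains to justify the divisions by $\hbar$ and $\hbar_i$.

The map $\eta_i$ fixes $\pi_b$ and multiplies $s_j$ by $1+O(\hbar^2)$. Hence $h_i^\pm\equiv1$ modulo $\hbar$.

Next let $a,b\le L$ and $i=i_a$. The maps $\rho_a$ and $\rho_{a^*}$ agree on $\chi_j$, and on $\pi_b$ for $b\ne a$. Both fix $t_b$ modulo $\hbar_i$. They multiply $1+\hbar_i\pi_a$ by $(x+\hbar_i)/x$ and $x/(x-\hbar_i)$, where $x=u-z$, and these factors agree modulo $\hbar_i^2$. Hence $\rho_a\equiv\rho_{a^*}$ and $T_a\equiv T_{a^*}$ modulo $\hbar_i$. So $e_i(u)$ is integral.

Since $w_i^\pm$ reduce to the same Laurent polynomial, these congruences also give $\Gamma_i^-(u)\equiv\Gamma_i^+(u+\kappa)$ modulo $\hbar$. So $f_i(u)$ is integral.

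The map $\mathcal A\to\mathcal F_{\mathbb C[k,\lambda]}$ defined by (3.4) intertwines $\hbar e_i$, $\hbar f_i$ and $h_i^\pm$. Its image contains a power of $\hbar$ times each monomial. Hence the relations of section 4 hold on $\mathcal F_{\mathbb C[k,\lambda]}$, and so on $\mathcal F_{\mathbb Z[k,\lambda]}$. This module is torsion free, so the integral form acts on it. Base change completes the proof. ∎

## 6 Deformed Wakimoto modules

Put $\mathbb Z'=\mathbb Z[1/d!]$, which is $\mathbb Z$ in types $ADE$. In this section all rings are $\mathbb Z'$-algebras, and $\mathfrak g$ denotes the Chevalley form. Over $\mathbb Z'$ the simple root vectors generate $\mathfrak n$ and $\mathfrak n_-$.

We first describe the classical limit $F=\mathcal F/\hbar\mathcal F$ for $\lambda=0$. Let $\gamma_a$, $\Pi_a$ and $h_i$ be the limits of
$$T_a,\qquad\hbar_{i_a}^{-1}\bigl(:\!T_{a^*}T_a^{-1}\!:-1\bigr),\qquad\hbar^{-1}(h_i^+-h_i^-)\qquad(a\le L).$$
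By (3.2) they are mutually local, and their only singular products are
$$\Pi_a(u)\gamma_b(v)\sim-\frac{c_{ab}\gamma_b(v)}{u-v},\qquad\Pi_a(u)\Pi_b(v)\sim\frac{\delta_{ab}}{(u-v)^2},$$
$$h_i(u)\gamma_b(v)\sim\frac{(\alpha_i,\alpha_{i_b})\gamma_b(v)}{u-v},\qquad h_i(u)h_j(v)\sim\frac{k(\alpha_i,\alpha_j)}{(u-v)^2}.$$
Together with the $\gamma_a^{-1}$ they make $F$ a vertex algebra, graded by $\deg t_{a,n}=n$ and $\deg\pi_{a,n}=\deg\chi_{i,n}=n+1$. The limits of $e_i$ and $f_i$ are normally ordered expressions of degree one in these fields. For instance, $e_i\to-\sum_{i_a=i}:\!\gamma_a\Pi_a\!:$. We thus get a homomorphism $V^k(\mathfrak g)\to F$ from the affine vertex algebra.

Filter $F$ by the degree in $\pi$ and $\chi$. The *symbol* of $X\in\mathfrak g$ is the part of $Xz^{-1}\cdot1$ that is linear in the $\pi_{a,0},\chi_{i,0}$. On $\operatorname{gr}F$, the negative modes of $X$ multiply by the Taylor coefficients of its symbol, and the zero mode acts as a derivation.

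The symbol of $d_iH_i$ is $-\chi_{i,0}$. The symbols of the $E_\alpha$, $\alpha>0$, form a basis of $\bigoplus_a\mathbb Z'[\mathbb T]\pi_{a,0}$, by Lemma 4.2 and the unitriangularity of $(c_{ab})$. Hence the action gives an $\mathfrak n$-equivariant isomorphism
$$U(z^{-1}\mathfrak b[z^{-1}])\otimes\mathbb Z'[J\mathbb T]\xrightarrow{\ \sim\ }F_{\mathbb Z'}.\tag{6.1}$$
Let $W$ be the image of $U(z^{-1}\mathfrak b[z^{-1}])\otimes\mathbb Z'[J\Omega]$. It is free, with the character of a Verma module.

*Remark.* $W$ is a form of the Wakimoto module. Indeed, the free field algebra of [2] is also freely generated by the functions on $\Omega$ and the level-$k$ currents of $\mathfrak b$, with the same operator products. Two choices of $f_i$ differ by a vector of degree one and weight $-\alpha_i$ killed by $\mathfrak n[z]$. The $N$-invariants of $\mathfrak b\otimes\mathbb C[\Omega]$ have non-negative weights. So this vector lies in $\mathbb C[J\Omega]$, and it vanishes by Lemma 4.2. In both constructions $\lambda$ enters by shifting $h_i(u)$ by $\lambda_i/u$.

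The operators $e_{j,0}$ do not involve $k$ or $\lambda$. Define
$$\mathcal W=\{y\in\mathcal F_{\mathbb Z'}:\ e_{j,0}^n\,y\to0\ \ \hbar\text{-adically as }n\to\infty,\ \text{for all }j\},$$
and let $\mathcal W_R$ be the $\hbar$-adic completion of $\mathcal W\otimes_{\mathbb Z'}R$.

**Theorem 6.1** *We have $\mathcal W/\hbar\mathcal W=W$. For every $\mathbb Z'$-algebra $R$ and all $k,\lambda_i\in R$, the space $\mathcal W_R\cong(W\otimes R)[[\hbar]]$ is a $\mathcal DY_R(\mathfrak g)_k$-module.*

*Proof.* *Stability.* Let $P=e_{j,0}$. It suffices to show that $(\operatorname{ad}P)^nX\to0$ for each mode $X$ of $e_i$, $h_i^\pm$ and $\Gamma_i^\pm$. For $e_i$ with $i\ne j$ this is (2.6). For $e_j$, apply Lemma 2.1(i) to both expansions of $Q=\hbar_je_j[(u-z)^{-1}]$. For $h_i^\pm$, apply Lemma 2.1(ii), where again $Q$ is divisible by $\hbar$. For $\Gamma_i^\pm$, use $[P,\Gamma_i^\pm]=-\delta_{ij}h_i^\pm$.

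The module $\mathcal W$ is closed, and $\hbar y\in\mathcal W$ implies $y\in\mathcal W$. So $W'=\mathcal W/\hbar\mathcal W$ embeds in $F$. To prove $W'=W$ we may take $k=\lambda=0$.

*The inclusion $W'\subset W$.* By (6.1), a vector of $F_{\mathbb Q}$ is a rational section of an $N$-equivariant vector bundle on $\Omega$. If every $E_j$ acts nilpotently on it, its polar divisor is stable under every $e^{\tau E_j}$. The divisor is then $N$-stable, hence empty. So $W_{\mathbb Q}$ is exactly the space of such vectors. Moreover $W_{\mathbb Q}\cap F=W$, since $\mathbb T$ is dense in every fibre of $\Omega$.

*The inclusion $W\subset W'$.* The module $W'$ contains $1$ and is stable under $\hat{\mathfrak g}$. Let $S$ be the ring of those $\varphi\in\mathbb Z'[\Omega]$ whose field $\varphi(\gamma(u))$ preserves $W'$. It is stable under $\mathfrak g$, which acts on $\mathbb Z'[\Omega]$ by derivations. It contains $w_i^0$, whose field is the limit of $\Gamma_i^\pm$.

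Let $\mathfrak m\subset\mathbb Z'[\Omega]$ be the ideal of the torus fixed point. It is the sum of the nonzero weight spaces, all of negative weight. Evaluating derivatives at this point identifies the $\mathfrak n_-$-module $\mathfrak m/\mathfrak m^2$ with $(\mathfrak g/\mathfrak b_-)^*\cong\mathfrak n_-$. By (4.1) the $w_i^0$ correspond, up to units, to the simple root vectors, and these generate the module. Thus homogeneous elements of $S$ span $\mathfrak m/\mathfrak m^2$, and $S=\mathbb Z'[\Omega]$. It follows that $W'$ contains $\mathbb Z'[J\Omega]$, and hence $W$. ∎

For each element $X$ of the Chevalley basis and each $n>0$, choose a Lie polynomial $X_{-n}$ over $\mathbb Z'$ in the Drinfeld modes which lifts $Xz^{-n}$.

**Theorem 6.2** *Let $\lambda=0$. The ordered monomials in the $X_{-n}$, applied to $1$, form a topological basis of the closed submodule $\mathcal V\subset\mathcal W_{\mathbb Z'[k]}$ generated by $1$. They remain independent over every field $R$ in which $d!\ne0$, for every $k\in R$. Thus $\mathcal V_R$ is a flat deformation of $V^k(\mathfrak g)_R$, and it embeds in $\mathcal W_R$.*

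*Proof.* For independence we may assume $R$ algebraically closed and pass to $\operatorname{gr}F$. By (6.1) the symbols define a map $\nu:\mathbb T\times\mathfrak b^*\to\mathfrak g^*$ with $\nu(t,\beta)|_{\mathfrak b}=\beta$, equivariant for $\mathfrak n$. We must show that it is dominant on arc spaces. It suffices that it be étale at one point.

Choose $\beta$ vanishing on $\mathfrak n$ and on no coroot. This is possible because coroots are primitive in the coroot lattice. The image of $d\nu$ projects onto $\mathfrak b^*$. It also contains the functionals $\nu([E_\alpha,\cdot\,])$, $\alpha>0$, which vanish on $\mathfrak b$. These are independent, since the matrix $\nu([E_\alpha,E_{-\alpha'}])$ is triangular with respect to height and has nonzero diagonal. So $d\nu$ is bijective.

Over $\mathbb Q[k]$, the Yangian double modulo $\hbar$ is a quotient of $U(\hat{\mathfrak g})$, and the non-negative modes kill $1$. By successive approximation, every vector of $\mathcal V$ is a convergent combination of the ordered monomials over $\mathbb Q[k][[\hbar]]$. Apply independence over $\mathbb F_p(k)$ to the first order in $\hbar$ at which a prime $p>d$ occurs in a denominator. This shows that no such prime occurs. ∎

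In positive characteristic the shift by $\hbar$ has finite order, and this produces quotients with no counterpart over $\mathbb C$. They are analogues of the baby Wakimoto modules of [3]. Let $R$ be a field of characteristic $p>d$, and put $\mathsf N\varphi(z)=\prod_{c\in\mathbb F_p}\varphi(z+c\hbar)$.

**Theorem 6.3** *The series*
$$\mathsf Nt_a,\qquad\hbar^{-p}\bigl(\mathsf N(1+\hbar_{i_a}\pi_a)-1\bigr),\qquad\hbar^{-p}(\mathsf Ns_i-1)\qquad(a\le L,\ i\in I)$$
*are power series in $z^p-\hbar^{p-1}z$ over $\mathcal F_R$. Multiplication by their coefficients commutes with $\mathcal DY_R(\mathfrak g)_k$.*

*Assign to these coefficients any values in $R[[\hbar]]$, invertible for the constant terms of the $\mathsf Nt_a$. The quotient of $\mathcal F_R$ by the corresponding closed ideal is also a quotient of $\mathcal W_R$. The monomials in $t_{a,n},\pi_{a,n},\chi_{i,n}$ with all exponents in $\{0,\dots,p-1\}$ form a topological basis of it.*

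*Proof.* The polynomial $\mathsf N(x+n\hbar)$ does not depend on $n\in\mathbb Z$. Hence $\mathsf N\zeta_{ab}=\mathsf Ng_{ij}=1$. So all $\rho_a$ and $\eta_i$ fix $\mathsf Nt_b$ and $\mathsf Ns_j$, which gives the commutation. The series are invariant under the shift $\sigma:z\mapsto z+\hbar$, so they are series in $z^p-\hbar^{p-1}z$.

For $s=1+\hbar\chi$, Jacobson's formula gives
$$\mathsf Ns-1=(s\sigma-1)^p=\hbar^p(\partial_z+\chi)^p+O(\hbar^{p+1})=\hbar^p(\chi^p+\partial_z^{p-1}\chi)+O(\hbar^{p+1}).$$
Thus the coefficients lie in $\mathcal F_R$, and they reduce to
$$t_{a,n}^p,\qquad d_{i_a}(\pi_{a,n}^p-\pi_{a,pn+p-1}),\qquad\chi_{i,n}^p-\chi_{i,pn+p-1}.$$
Their top-degree terms show that these are algebraically independent. They also show that $F_R$ is free on the stated monomials over the ring generated by these elements and the $t_{a,0}^{-p}$. This lifts $\hbar$-adically and gives the basis.

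Finally, fixing the $t_{a,0}^p$ defines a finite subscheme of $\mathbb T_R$, which is closed in $\Omega_R$. By (6.1), $W\otimes R$ therefore surjects onto the quotient modulo $\hbar$. By Theorem 6.1 and completeness, $\mathcal W_R$ surjects onto the quotient. ∎

## 7 Discussion

Theorem 3.1 has no hypothesis on the simple Lie algebra, the level or the ground ring. The results of section 6 exclude $p=2$ in types $BCF$ and $p=2,3$ in type $G_2$. At these primes the simple root currents no longer generate the Chevalley form of the affine algebra, and we have not proved flatness there.

We have not treated the screening operators and intertwiners of [6]. Their known formulas contain $1/(k+2)$ and infinite products, so their integrality is a separate question. It also remains to determine the composition factors of the modules in Theorem 6.3.
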